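\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\Rinf}{\RR\cup\{+\infty\}}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Imf}{\operatorname{Im}(f)}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the characterization of proximity operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Gribonval and Nikolova, which describes
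generalized proximity operators of possibly nonconvex penalties through subgradients of
convex potentials, and determines these potentials up to a constant on polygonally
connected sets. The two data-fidelity terms of the theorem are treated as a single one.
Its two equivalences then reduce to a cycle of three explicit formulas, and its two
uniqueness statements to one telescoping sum. The proof works in Banach spaces and uses
no separation theorem, biconjugation, differentiation or integration.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Many shrinkage rules and denoisers are defined by a formula rather than by an
optimization problem, and one would like to know whether they nevertheless solve one.
Moreau \cite{Moreau65} settled this question for least squares with a convex penalty.
Gribonval and Nikolova \cite{GN} settled it for arbitrary penalties and for a large
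family of data-fidelity terms. The purpose of this note is to simplify the proof of
their main result, \cite[Theorem 3]{GN}, in all four of its parts.

\subsection{Proximity operators and convex potentials}
Let $\HH$ be a real Hilbert space and $\varnothing\neq\Y\subset\HH$. A map
$f:\Y\to\HH$ is a \emph{proximity operator} of $\ph:\HH\to\Rinf$ when $f(y)$ minimizes
$x\mapsto\frac12\|y-x\|^2+\ph(x)$, with a finite value, for every $y\in\Y$. The
best-known case of the characterization reads as follows.

\begin{theorem}[{\cite[Theorem 1]{GN}}]\label{thm:standard}
The map $f$ is a proximity operator of some $\ph$ exactly when some convex lower
semicontinuous (l.s.c.) function $\psi:\HH\to\Rinf$ satisfies
$f(y)\in\partial\psi(y)$ for all $y\in\Y$.
\end{theorem}

The full result, Theorem~\ref{thm:main} below, concerns the two data-fidelity terms
\[
a(y)-\ip{x}{A(y)}+b(x)\qquad\text{and}\qquad a(y)-\ip{B(x)}{y}+b(x),
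\]
which cover Bregman divergences with their arguments in either order. It associates a
convex function $g$ with the first and a convex function $\psi$ with the second, and
says how far $g$ and $\psi$ are determined by the penalty $\ph$.

\subsection{The idea of the proof}
Both terms are instances of $a(y)-\ip{B(x)}{A(y)}+b(x)$. For this term $\ph$, $\psi$ and
$g$ all make sense at once, and each produces the next:
\begin{equation}\label{eq:cycle}
\begin{aligned}
\ph\to\psi:&\qquad \psi(v):=\sup_x\{\ip{B(x)}{v}-b(x)-\ph(x)\},\\
\psi\to g:&\qquad g(z):=\sup_v\{\ip{z}{v}-\psi(v)\},\\
g\to\ph:&\qquad \ph(x):=g(B(x))-b(x)\ \text{ on the image of $f$, and $+\infty$ elsewhere}.
\end{aligned}
\end{equation}
The first two arrows are the same observation: where a supremum of affine functions is
attained, the attaining slope is a subgradient (Lemma~\ref{lem:sup}). The third is the
definition of a subgradient. For uniqueness, cutting a segment into $n$ equal parts
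shows that two functions with common subgradients along it have increments that differ
by $O(1/n)$, hence are equal (Lemma~\ref{lem:tel}).

Both lemmas are classical in substance, and we claim neither as new.
Lemma~\ref{lem:sup} is the easy half of Fenchel conjugacy, in the form valid for general
couplings \cite[Section 11.L]{RW}. Its use for nonconvex minimization goes back at least
to Asplund \cite{Asplund}; see \cite{TW} for Bregman envelopes. In mechanism design it
underlies the description of truthful mechanisms by subgradients, due to Rochet
\cite{Rochet} and treated on nonconvex domains, together with its dual form, by
Frongillo and Kash \cite{FK}. The statement of Lemma~\ref{lem:tel} is that of
\cite[Appendix A.3]{GN}. It is a relative of Moreau's result that a convex function is
determined by its subdifferential \cite{Moreau65}, and of revenue equivalence \cite{KM};
for elementary treatments of these see \cite{Kocourek} and \cite{AH}, respectively. Its
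proof below is the textbook comparison of the upper and lower Riemann sums of a monotone
function, applied directly to the subgradient inequalities. The third formula in
\eqref{eq:cycle} is, when $B$ is the identity, the one used in \cite{GN}. Our
contribution is the reduction of the whole theorem to these two lemmas through the cycle
\eqref{eq:cycle}.

\subsection{Organization of the paper}
Section~\ref{sec:main} states Theorem~\ref{thm:main}, derives it from a symmetric
version (Proposition~\ref{prop:sym}), and ends with an example on the role of segments.
Appendix~\ref{app:proofs} proves the two lemmas and the proposition. No outside result
is used in the proofs.

\subsection{Discussion}
The proof in \cite[Appendices A.2--A.4]{GN} establishes four implications separately.
Two of them pass through the lower convex envelope, whose properties are obtained from
the biconjugation theorem. A third defines the penalty on the fibers of $f$ and must
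check that this is consistent. Uniqueness is reduced to convex functions of one
variable. It then relies on their continuity up to the endpoints, on their
differentiability outside a countable set, and on the theorem that a continuous function
whose derivative vanishes outside a countable set is constant. None of these steps is
needed here.

The closest later work we know is by Bednarczuk and Tran \cite{BT}, who extend the
theorem to abstract convexity. They keep the two data-fidelity terms and the four
implications separate, and their Theorem~1 requires $g$ to be (abstractly) convex only
on the image of $f$. The cycle \eqref{eq:cycle} has three implications and gives
functions that are convex and l.s.c.\ on the whole space. It also yields both $g$ and
$\psi$ for each of the two terms.

\section{Main results}\label{sec:main}

\subsection{Notations}
Let $E$ and $F$ be real normed spaces with a continuous bilinear form
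$\ip{\cdot}{\cdot}:E\times F\to\RR$. One may think of $E=F$ a Hilbert space, or of a
Banach space and its dual, in either order. The setting is symmetric, so every
definition and lemma also applies with $E$ and $F$ exchanged.

As in \cite[Chapter 1]{RW}, a point belongs to the $\argmin$ of a function with values in
$\Rinf$ if it minimizes the function and the value there is finite. For any
$\theta:E\to\Rinf$, convex or not, $v\in\partial\theta(z)$ means that $\theta(z)$ is
finite and $\theta(z')\geq\theta(z)+\ip{z'-z}{v}$ for all $z'\in E$. Rearranging,
\begin{equation}\label{eq:sub}
v\in\partial\theta(z)\quad\Longleftrightarrow\quad
z\in\argmin\{\theta-\ip{\cdot}{v}\}.
\end{equation}
We write $\Imf$ for the image of a map $f$, and $\chi_S$ for the function equal to $0$
on $S$ and to $+\infty$ elsewhere. A non-empty set $\CC$ is \emph{polygonally connected}
if any two of its points are joined by a finite chain of segments contained in $\CC$.

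\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem 3]{GN}}]\label{thm:main}
Let $\HH,\HH'$ be real Hilbert spaces and $\varnothing\neq\Y\subset\HH'$. Take any maps
$a:\Y\to\Rinf$, $b:\HH\to\Rinf$, $A:\Y\to\HH$, $B:\HH\to\HH'$ and $f:\Y\to\HH$ with
\begin{equation}\label{eq:fin}
a(y)<+\infty\quad\text{and}\quad b(f(y))<+\infty,\qquad\forall y\in\Y.
\end{equation}
\begin{enumerate}[\rm(a)]
\item For $D(x,y):=a(y)-\ip{x}{A(y)}+b(x)$, these two statements are equivalent:
\begin{enumerate}[\rm(i)]
\item some $\ph:\HH\to\Rinf$ satisfies
$f(y)\in\argmin\{D(\cdot,y)+\ph\}$ for all $y\in\Y$;
\item some convex l.s.c.\ $g:\HH\to\Rinf$ satisfies
$A(f^{-1}(x))\subset\partial g(x)$ for all $x\in\Imf$.
\end{enumerate}
Given $g$, one can choose $\ph$ with $g+\chi_{\Imf}=b+\ph$ on $\HH$. Given $\ph$, one
can choose $g$ such that this identity holds on $\Imf$.

\item For any $\ph$ and $g$ as in {\rm(a)} and any polygonally connected
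$\CC\subset\Imf$, there is $K\in\RR$ with $g=b+\ph+K$ on $\CC$.

\item For $\widetilde D(x,y):=a(y)-\ip{B(x)}{y}+b(x)$, these two statements are
equivalent:
\begin{enumerate}[\rm(i)]
\item some $\ph:\HH\to\Rinf$ satisfies
$f(y)\in\argmin\{\widetilde D(\cdot,y)+\ph\}$ for all $y\in\Y$;
\item some convex l.s.c.\ $\psi:\HH'\to\Rinf$ satisfies
$B(f(y))\in\partial\psi(y)$ for all $y\in\Y$.
\end{enumerate}
Given either of $\ph$ and $\psi$, one can choose the other so that
\[
\psi(y)=\ip{B(f(y))}{y}-b(f(y))-\ph(f(y)),\qquad\forall y\in\Y.
\]

\item For any $\ph$ and $\psi$ as in {\rm(c)} and any polygonally connected
$\CC'\subset\Y$, there is $K'\in\RR$ with
\[
\psi(y)=\ip{B(f(y))}{y}-b(f(y))-\ph(f(y))+K',\qquad\forall y\in\CC'.
\]
\end{enumerate}
The same holds for Banach spaces $\HH,\HH'$, with $A:\Y\to\HH^\star$ and
$B:\HH\to(\HH')^\star$.
\end{theorem}

The next two remarks concern points that are left implicit in \cite{GN}. Neither
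weakens the theorem.

\begin{remark}[Infinite values]
Condition \eqref{eq:fin} is used tacitly in \cite{GN}, where $a(y)$ is cancelled and
$b(x)$ is subtracted. It follows from either statement (i), so it is automatic in
(i)$\Rightarrow$(ii), in (b) and in (d). For the same reason (ii)$\Rightarrow$(i) is
false without it, since (ii) involves neither $a$ nor $b$. The convention on $\argmin$
is also necessary. Otherwise $\ph\equiv+\infty$ would satisfy (i) for every $f$,
whereas (ii) fails for $f(y)=-y$ on $\RR$ with $A=B=\mathrm{Id}$.
\end{remark}

\begin{remark}[The identity in (a)]
Outside $\Imf$, the identity $g+\chi_{\Imf}=b+\ph$ says that $b+\ph=+\infty$, which no
choice of $g$ can influence. For a given $\ph$ it is therefore to be read on $\Imf$, as
in the comment following \cite[Theorem 3]{GN}. It holds on all of $\HH$ once $\ph$ is
replaced by $\ph+\chi_{\Imf}$, which still satisfies (i).
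\end{remark}

\subsection{A symmetric version}\label{sec:sym}
Let $\X,\Y$ be non-empty sets. Take any maps $a:\Y\to\Rinf$, $b:\X\to\Rinf$,
$A:\Y\to F$, $B:\X\to E$ and $f:\Y\to\X$ satisfying \eqref{eq:fin}, and put
\[
\Delta(x,y):=a(y)-\ip{B(x)}{A(y)}+b(x).
\]

\begin{definition}
With each condition required for all $y\in\Y$, we call
\begin{itemize}
\item $\ph:\X\to\Rinf$ a \emph{penalty} if $f(y)\in\argmin\{\Delta(\cdot,y)+\ph\}$;
\item $\psi:F\to\Rinf$ a \emph{potential} if it is convex l.s.c.\ and
$B(f(y))\in\partial\psi(A(y))$;
\item $g:E\to\Rinf$ a \emph{dual potential} if it is convex l.s.c.\ and
$A(y)\in\partial g(B(f(y)))$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:sym}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Any given penalty, potential or dual potential is part of a triple $(\ph,\psi,g)$,
one of each kind, such that
\begin{equation}\label{eq:triple}
(b+\ph)(f(y))=\ip{B(f(y))}{A(y)}-\psi(A(y))=g(B(f(y))),\qquad\forall y\in\Y.
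\end{equation}
If the given function is $\psi$ or $g$, one can take $\ph=+\infty$ outside $\Imf$.
\item Two potentials differ by a constant on each polygonally connected subset of
$A(\Y)$. Two dual potentials differ by a constant on each polygonally connected subset
of $B(\Imf)$.
\end{enumerate}
\end{proposition}

The proposition is proved in Appendix~\ref{app:sym}. The main theorem consists of its two
cases in which one of the maps $A$, $B$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)--(b). Take $\X=E=F=\HH$ and the identity in place of $B$, so that $\Delta=D$.
Statement (i) says that $\ph$ is a penalty and (ii) that $g$ is a dual potential, while
\eqref{eq:triple} gives $b+\ph=g$ on $\Imf$. So Proposition~\ref{prop:sym}(a) proves (a).
For (b), complete $\ph$ to a triple $(\ph,\psi_1,g_1)$. Then $g_1=b+\ph$ on $\Imf$, and
$g-g_1$ is constant on $\CC$ by Proposition~\ref{prop:sym}(b).

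(c)--(d). Take $\X=\HH$, $E=F=\HH'$ and the inclusion $\Y\to\HH'$ in place of $A$, so
that $\Delta=\widetilde D$. Statement (i) says that $\ph$ is a penalty and (ii) that
$\psi$ is a potential, while the first equality in \eqref{eq:triple} is the formula in
(c). So Proposition~\ref{prop:sym}(a) proves (c). For (d), complete $\ph$ to a triple
$(\ph,\psi_1,g_1)$. Then $\psi_1$ satisfies the formula in (c), and $\psi-\psi_1$ is
constant on $\CC'$ by Proposition~\ref{prop:sym}(b).

For Banach spaces take $(E,F)=(\HH,\HH^\star)$ in the first case and
$(E,F)=((\HH')^\star,\HH')$ in the second.
\end{proof}

\subsection{Standard proximity operators}
With $\X=E=F=\HH$, $A(y)=y$, $B(x)=x$ and $a=b=\frac12\|\cdot\|^2$, we have
$\Delta(x,y)=\frac12\|y-x\|^2$. Proposition~\ref{prop:sym} then gives
Theorem~\ref{thm:standard}, as well as the three-way equivalence of
\cite[Theorem 4]{GN}.

The uniqueness proof telescopes because all steps along a segment are the same vector.
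The following example shows that segments cannot simply be replaced by smooth curves.

\begin{example}[The circle]
Let $\Y$ be the unit circle of $\RR^2$ and fix $e\in\Y$. Set $f(e):=0$ and
$f(y):=y/(1-\ip{y}{e})$ for $y\neq e$. As $f(y)$ is a nonnegative multiple of $y$, the
function $\psi:=\chi_{\{\|\cdot\|\leq1\}}$ is a potential. Now put
\[
c(x):=\max\{\|x\|-1,\ip{x}{e}\},\qquad \ph:=c-\tfrac12\|\cdot\|^2 .
\]
We have $c(x)-\ip{x}{e}\geq0$, with equality at $x=f(e)$. For $y\in\Y\setminus\{e\}$ we
have $c(x)-\ip{x}{y}\geq-1$, with equality at $x=f(y)$, because
$\ip{f(y)}{e}=\|f(y)\|-1$. Hence $\ph$ is a penalty. However,
$\ip{f(y)}{y}-c(f(y))$ equals $0$ at $e$ and $1$ elsewhere on $\Y$, whereas $\psi=0$ on
$\Y$. So the conclusion of Theorem~\ref{thm:main}(d) fails for $\CC'=\Y$.
\end{example}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Suprema of affine functions}

\begin{lemma}\label{lem:sup}
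Let $\X$ be a set, $B:\X\to E$ a map, and $c:\X\to\Rinf$ not identically $+\infty$. Then
\[
c^B(v):=\sup_{x\in\X}\{\ip{B(x)}{v}-c(x)\}
\]
defines a convex l.s.c.\ function $F\to\Rinf$. If $x\in\argmin\{c-\ip{B(\cdot)}{v}\}$,
then
\[
c^B(v)=\ip{B(x)}{v}-c(x)\qquad\text{and}\qquad B(x)\in\partial c^B(v).
\]
\end{lemma}

\begin{proof}
The function $c^B$ is the supremum of a non-empty family of continuous affine functions,
one for each point where $c$ is finite. So it never equals $-\infty$, and its epigraph
is an intersection of closed convex sets. The assumption on $x$ says that the supremum
defining $c^B(v)$ is finite and attained at $x$. Thus, for all $v'\in F$,
\[
c^B(v')\geq\ip{B(x)}{v'}-c(x)=c^B(v)+\ip{B(x)}{v'-v}.\qedhere
\]
\end{proof}

\subsection{Functions with common subgradients}

\begin{lemma}\label{lem:tel}
Let $\theta_0,\theta_1:E\to\Rinf$ have a common subgradient $u(z)$ at each point $z$ of a
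polygonally connected set $\CC$. Then $\delta:=\theta_1-\theta_0$ is constant on $\CC$.
\end{lemma}

\begin{proof}
Both functions are finite on $\CC$. For $z,z'\in\CC$, the subgradient inequalities give
$\theta_1(z')-\theta_1(z)\leq\ip{z'-z}{u(z')}$ and
$\theta_0(z')-\theta_0(z)\geq\ip{z'-z}{u(z)}$, so
\[
\delta(z')-\delta(z)\leq\ip{z'-z}{u(z')-u(z)}.
\]
If the segment $[z,z']$ lies in $\CC$, apply this to the consecutive points
$z_k:=z+\frac kn(z'-z)$, $0\leq k\leq n$, and add:
\[
\delta(z')-\delta(z)\leq\frac1n\sum_{k=1}^n\ip{z'-z}{u(z_k)-u(z_{k-1})}
=\frac1n\ip{z'-z}{u(z')-u(z)}.
\]
Letting $n\to\infty$ gives $\delta(z')\leq\delta(z)$, and exchanging $z$ and $z'$ gives
equality. Any two points of $\CC$ are joined by a finite chain of such segments.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sym}}\label{app:sym}
(a) We check the three arrows of \eqref{eq:cycle}. Throughout, $y\in\Y$ is arbitrary.

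\medskip\noindent
\emph{From a penalty $\ph$ to a potential.}
Put $c:=b+\ph$. Cancelling the finite number $a(y)$ gives
$f(y)\in\argmin\{c-\ip{B(\cdot)}{A(y)}\}$. By Lemma~\ref{lem:sup}, $\psi:=c^B$ is a
potential and the first two members of \eqref{eq:triple} agree.

\medskip\noindent
\emph{From a potential $\psi$ to a dual potential.}
By \eqref{eq:sub}, $A(y)\in\argmin\{\psi-\ip{B(f(y))}{\cdot}\}$. Apply
Lemma~\ref{lem:sup} with $E$ and $F$ exchanged, to the function $\psi$ and the identity
map of $F$. It shows that $g(z):=\sup_{v\in F}\{\ip{z}{v}-\psi(v)\}$ is a dual potential
and that the last two members of \eqref{eq:triple} agree.

\medskip\noindent
\emph{From a dual potential $g$ to a penalty.}
Both $g\circ B$ and $b$ are finite on $\Imf$. Put $\ph:=g\circ B-b$ on $\Imf$ and
$\ph:=+\infty$ elsewhere. The outer members of \eqref{eq:triple} then agree, and
\[
\Delta(x,y)+\ph(x)=a(y)+\bigl[g(B(x))-\ip{B(x)}{A(y)}\bigr]+\chi_{\Imf}(x),
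\qquad\forall x\in\X.
\]
The bracket (by \eqref{eq:sub}) and the last term are both minimal and finite at
$x=f(y)$. So $\ph$ is a penalty.

\medskip
Starting from the given function, two consecutive arrows produce the other two functions
and both equalities in \eqref{eq:triple}. Unless $\ph$ is the given function, it comes
from the third arrow and so equals $+\infty$ outside $\Imf$.

\medskip\noindent
(b) Two potentials share the subgradient $B(f(y))$ at $A(y)$, and two dual potentials
share the subgradient $A(y)$ at $B(f(y))$. Apply Lemma~\ref{lem:tel} on $F$ and on $E$,
respectively. \qed

\begin{thebibliography}{99}

\bibitem{AH}
K.~R. Apt and J.~Heering.
Characterization of incentive compatible single-parameter mechanisms revisited.
\emph{Journal of Mechanism and Institution Design}, 2022. arXiv:2212.02344.

\bibitem{Asplund}
E.~Asplund.
\v{C}eby\v{s}ev sets in Hilbert space.
\emph{Trans. Amer. Math. Soc.}, 144:235--240, 1969.

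\bibitem{BT}
E.~Bednarczuk and T.~H. Tran.
Proximity operator characterization for abstract convex functions.
arXiv:2606.25614, 2026.

\bibitem{FK}
R.~M. Frongillo and I.~A. Kash.
General truthfulness characterizations via convex analysis.
arXiv:1211.3043.

\bibitem{GN}
R.~Gribonval and M.~Nikolova.
A characterization of proximity operators.
\emph{J. Math. Imaging Vision}, 62:773--789, 2020. arXiv:1807.04014.

\bibitem{Kocourek}
P.~Kocourek.
An elementary new proof of the determination of a convex function by its subdifferential.
\emph{Optimization}, 59:1231--1233, 2010.

\bibitem{KM}
V.~Krishna and E.~Maenner.
Convex potentials with an application to mechanism design.
\emph{Econometrica}, 69:1113--1119, 2001.

\bibitem{Moreau65}
J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
\emph{Bull. Soc. Math. France}, 93:273--299, 1965.

\bibitem{Rochet}
J.-C. Rochet.
The taxation principle and multi-time Hamilton--Jacobi equations.
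\emph{J. Math. Econom.}, 14:113--128, 1985.

\bibitem{RW}
R.~T. Rockafellar and R.~J.-B. Wets.
\emph{Variational Analysis}. Springer, 1998.

\bibitem{TW}
A.~Themelis and Z.~Wang.
On the natural domain of Bregman operators.
arXiv:2506.00465, 2025.

\end{thebibliography}

\end{document}
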